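# A sharp continuity criterion for nonlocal diffusion equations with drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parabolic equations whose jump kernel is measurable and comparable to an arbitrary radially nonincreasing Lévy density $j$ of infinite mass. No scaling condition is imposed on $j$. Let $h$ be its Pruitt function, and let $m$ be a concave modulus for the drift. We prove that solutions have an a priori modulus of continuity if and only if $\int_0 h(r)/m(r)\,dr=\infty$. The estimate is explicit, and its constants depend only on the dimension and the ellipticity ratio. This extends and sharpens the Hölder estimate of Chen and Zhang, and answers a question of Silvestre, Vicol and Zlatoš.

## 1. Introduction

Let $j:(0,\infty)\to[0,\infty)$ be nonincreasing, with
$$\int_{\mathbb R^d}(1\wedge|z|^2)\,j(|z|)\,dz<\infty,\qquad \int_{\mathbb R^d}j(|z|)\,dz=\infty .$$
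Set
$$K(r)=\frac1{r^2}\int_{|z|<r}|z|^2j(|z|)\,dz,\qquad L(r)=\int_{|z|\ge r}j(|z|)\,dz,\qquad h=K+L .$$
The Pruitt function $h$ is a decreasing bijection of $(0,\infty)$. Write $\Delta_zu(x)=u(x+z)+u(x-z)-2u(x)$. We consider
$$\partial_tu=\int_{\mathbb R^d}\Delta_zu\;\kappa(t,x,z)\,dz+b(t,x)\cdot\nabla u+f,\qquad \Lambda^{-1}j(|z|)\le\kappa\le\Lambda j(|z|). \tag{1.1}$$
No regularity of $\kappa$ in $(t,x)$ is assumed. The drift is Borel and locally bounded, and for a fixed $R>0$ it satisfies
$$|b(t,x)-b(t,y)|\le m(|x-y|)\qquad\text{for }|x-y|\le R. \tag{1.2}$$
Here $m:[0,\infty)\to[0,\infty)$ is continuous, nondecreasing, and positive on $(0,\infty)$. We allow $m(0)>0$, so bounded measurable drifts are included. A *classical solution* is bounded, continuous, and $C^{1,2}$ after the initial time.

### 1.1. Previous results

For the fractional Laplacian of order $\alpha$, Silvestre [11] proved Hölder estimates when $b\in C^{1-\alpha}$ and $\alpha<1$, or when $b$ is bounded and $\alpha\ge1$.

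Chen and Zhang [2], building on Kassmann and Mimica [5], treated $\kappa\asymp|z|^{-d}/\phi(|z|)$ with $\phi$ regularly varying. Put $1/\Phi(r)=\int_r^2ds/(s\phi(s))$. They obtain the modulus $\Phi^\beta$ under hypotheses which imply (1.2) with $m(r)\lesssim r/\Phi(r)$. They also assume that the martingale problem is well posed.

Chang-Lara and Dávila [1] and Schwab and Silvestre [10] proved estimates that are uniform as $\alpha\to2$. Kim, Schleef and Schwab [7] treated truncated kernels. These works use power-type bounds on the kernel, and allow bounded drifts when the order is at least one. Elliptic equations of variable order were treated under weak scaling conditions by Kim and Lee [6] and Kitano [8]. For variational equations with weakly singular kernels, see [4].

In the other direction, Silvestre, Vicol and Zlatoš [12] proved loss of continuity for $C^\gamma$ drifts with $\gamma<1-\alpha$. They also proved it for bounded drifts in $d=2$ with $j(r)=k(r)/r^2$ and $\int_0^1k<\infty$, under monotonicity assumptions on $k$. After their Theorem 1.5 they ask whether solutions with bounded divergence-free drift are continuous when the integral diverges. The analogous dichotomy for the Burgers equation is in [3].

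### 1.2. New results

Define $r_n$ and $T_n$, for $n\in\mathbb Z$, by $h(r_n)=4^nh(R)$ and $T_n=1/h(r_n)$. For $0<r\le R$ put
$$\theta_n=\min\Big\{1,\int_{r_{n+1}}^{r_n}\frac{h(s)}{m(s)}\,ds\Big\},\qquad \Theta(r)=\sum_{n\ge0:\ r_{n+1}\ge r}\theta_n .$$
Then $\Theta(0+)=\infty$ if and only if $\int_0^R h/m=\infty$.

**Theorem 1 (continuity estimate).** There are $C,c>0$, depending only on $d$ and $\Lambda$, with the following property. Let $u$ be a classical solution of (1.1)–(1.2) on $[t_0-1/h(R),t_0]\times\mathbb R^d$, and let $x_0\in\mathbb R^d$. There is a Lipschitz curve $\gamma$, independent of $u$, with $\gamma(t_0)=x_0$, such that
$$|u(t,x)-u(t_0,x_0)|\le Ce^{-c\,\Theta(r)}\Big(\|u\|_\infty+\frac{\|f\|_\infty}{h(R)}\Big)$$
whenever $0<r\le R$, $0\le t_0-t\le1/h(r)$ and $|x-\gamma(t)|\le r$.

The curve is a generalized integral curve of $-b$. Theorem 4 below is a local version for viscosity solutions of fully nonlinear inequalities.

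**Theorem 2 (lower bound).** Let $m$ be concave, $0<r<R$ and $T=1/h(R)$. There are a smooth, bounded, time-independent drift $b$ satisfying (1.2), divergence-free if $d\ge2$, and a classical solution $u$ of (1.1) on $[0,T]\times\mathbb R^d$ with $\kappa=j(|z|)$, $f=0$ and $|u|\le1$, such that
$$u(T,re_1)-u(T,0)\ge c\exp\Big(-C\int_r^R\frac{h(s)}{m(s)}\,ds\Big).$$
Here $c,C>0$ depend only on $d$.

**Corollary 3.** Let $m_*(r)=r\,h(r)^2/K(r)$.

1. Let $m$ be concave. Consider all classical solutions of equations (1.1)–(1.2) on $[0,1/h(R)]$ with $f=0$ and $|u|\le1$. They have a common spatial modulus of continuity at the final time **if and only if**
$$\int_0^R\frac{h(r)}{m(r)}\,dr=\infty .$$
2. For bounded drifts, that is, for constant $m$, this condition is $\int_{|z|<1}|z|\,j(|z|)\,dz=\infty$.
3. If $m\le Am_*$ on $(0,R]$, with $A\ge1$, then Theorem 1 holds with $(h(R)/h(r))^{c/A}$ in place of $e^{-c\Theta(r)}$. If $m$ is concave and $m/m_*\to\infty$ at $0$, no estimate by a positive power of $1/h$ holds.
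4. If $m$ is concave and $m\gtrsim m_*$, the optimal modulus lies between two functions of the form $C\exp(-c\int_r^Rh/m)$.

*Proof.* Part 1 follows from the two theorems. Part 2 follows from Fubini's theorem, since $\int_0^1(1\wedge|z|^2/r^2)\,dr=2|z|-|z|^2$ for $|z|<1$.

Since $-rh'=2K$, we have $\int_{r_{n+1}}^{r_n}h/m_*=\log2$. Thus $m\le Am_*$ gives $\theta_n\ge A^{-1}\log2$, while $m/m_*\to\infty$ gives $\int_r^Rh/m=o(\log h(r))$. This proves part 3. If $m\gtrsim m_*$, the integrals $\int_{r_{n+1}}^{r_n}h/m$ are bounded, hence comparable to $\theta_n$. This proves part 4. ∎

Part 2 answers the question in [12] affirmatively, in the sense of a priori moduli used there. It holds in every dimension and needs no divergence condition.

Here are some examples, with $\lambda=\log(1/r)$ and $r$ small. Each modulus is optimal up to the value of $c$.

| $j(r)$ | $m(r)$ | modulus of $u$ | no modulus when |
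|---|---|---|---|
| $r^{-d-\alpha}$, $0<\alpha<1$ | $r^{1-\alpha}\lambda^p$ | $e^{-c\lambda^{1-p}}$ if $0\le p<1$; $\lambda^{-c}$ if $p=1$ | $p>1$ |
| $r^{-d-1}\lambda^{-p}$ | $1$ | $e^{-c\lambda^{1-p}}$ if $0\le p<1$; $\lambda^{-c}$ if $p=1$ | $p>1$ |
| $r^{-d}$ | $r\lambda^p$ | $\lambda^{-c}$ if $p=2$ | $p>2$ |

The theorem in [2] requires $p\le0$ in the first two rows and $p\le1$ in the third.

**Recovering the theorem of Chen and Zhang.** In their setting, choose a nonincreasing $j$ comparable to $r^{-d}/\phi(r)$ on $(0,1)$ and zero elsewhere. Move the jumps with $|z|\ge1$ into $f$. Then $1/\Phi\lesssim h$ on $(0,1]$, so their hypotheses give $m\lesssim rh\le m_*$. For $t_0\le1$, take $R\le1$ with $ct_0\le1/h(R)\le t_0$. Corollary 3(3) gives
$$|u(t,x)-u(t_0,x_0)|\le C\|u\|_\infty\,t_0^{-\beta}\big(t_0-t+\Phi(|x-\gamma(t)|)\big)^\beta .$$
Bounding $|\gamma(t)-x_0|$ by a multiple of $t_0-t$ gives their estimate. No assumption on the martingale problem is needed.

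When $\phi$ has index $0$, we have $m_*(r)\Phi(r)/r\asymp\phi(r)/\Phi(r)\to\infty$. So even their own conclusion holds for strictly rougher drifts.

We do not treat the nonsymmetric or partly vanishing kernels of [10], and our necessity statements assume that $m$ is concave.

### 1.3. Method

We distinguish two kinds of scales. Where $L\ge h/4$, jumps from nearby points overlap. This reduces the oscillation in proportion to the time the drift needs to cross the scale, however short that time is. Where $L<h/4$, the operator behaves like a diffusion, and we prove a Krylov–Safonov lemma with no scaling assumption. Diffusive scales at which the drift dominates give no gain, but discarding them costs only a fixed fraction of $\Theta$.

Several ingredients are adapted from earlier work. Following the flow of $b$ is from [11], and the use of intrinsic scales is from [5]. The inf-convolution argument in Lemma 6 follows [10], and the covering argument goes back to [9]. The use of odd barriers in a hyperbolic flow is from [12].

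## 2. Preliminaries and the local theorem

Unless stated otherwise, constants depend only on $d$ and $\Lambda$. From the definitions and the monotonicity of $j$, for $0<\lambda\le1$,
$$-rh'(r)=2K(r),\quad h(\lambda r)\le\lambda^{-2}h(r),\quad K(\lambda r)\ge\lambda^dK(r),\quad r^dj(r)\le CK(r). \tag{2.1}$$
In particular $r_{n+1}\le r_n/2$, and
$$s^{3/2}h(s)\text{ is nonincreasing on every interval where }L\le h/4. \tag{2.2}$$

Define
$$\mathcal M^-u=\int\min\{\Lambda^{-1}\Delta_zu,\ \Lambda\Delta_zu\}\,j(|z|)\,dz,\qquad \mathcal M^+u=-\mathcal M^-(-u).$$
The function $s\mapsto\min\{s/\Lambda,\Lambda s\}$ is increasing, superadditive and $\Lambda$-Lipschitz. For a constant $F\ge0$, consider
$$\mathcal M^-u-m(|x|)|\nabla u|-F\ \le\ \partial_tu\ \le\ \mathcal M^+u+m(|x|)|\nabla u|+F. \tag{2.3}$$

For bounded continuous $u$, we use the viscosity interpretation. If $\varphi\in C^{1,2}$ touches $u$ from below at $(t,x)$ in some set $(t-\eta,t]\times B_\eta(x)$, we require
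$$\partial_t\varphi\ge\mathcal M^-u-m(|x|)|\nabla\varphi|-F\quad\text{at }(t,x).$$
The touching makes $\mathcal M^-u(t,x)$ well defined in $(-\infty,\infty]$. The other inequality is interpreted symmetrically. Note that $-u$ satisfies (2.3) whenever $u$ does.

**Theorem 4.** Let $u\in C_b([-T_0,0]\times\mathbb R^d)$ satisfy (2.3) in $(-T_0,0]\times B_R$. Then, for $0<r\le R$,
$$\operatorname*{osc}_{[-1/h(r),0]\times B_r}u\le Ce^{-c\Theta(r)}\big(\|u\|_\infty+T_0F\big).$$

*Proof of Theorem 1 from Theorem 4.* By (1.2), $b$ grows at most linearly. Mollify it in $x$ and solve $\dot\gamma_\varepsilon=-b_\varepsilon(t,\gamma_\varepsilon)$ with $\gamma_\varepsilon(t_0)=x_0$. These curves are uniformly Lipschitz. For almost every $t$,
$$|\dot\gamma_\varepsilon(t)+b(t,y)|\le m(|y-\gamma_\varepsilon(t)|+\varepsilon)\quad\text{whenever }|y-\gamma_\varepsilon(t)|+\varepsilon\le R.$$
A subsequence converges uniformly to a curve $\gamma$. By Mazur's lemma, convex combinations of the tails of the sequence of derivatives converge almost everywhere to $\dot\gamma$. Hence, for almost every $t$,
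$$|\dot\gamma(t)+b(t,x+\gamma(t))|\le m(|x|)\quad\text{for all }x\in B_R.$$

The function $v(t,x)=u(t_0+t,x+\gamma(t_0+t))$ is locally Lipschitz in $t$. It satisfies (2.3) with $F=\|f\|_\infty$, for almost every $t$ and all $x\in B_R$. The two outer expressions in (2.3) are continuous for $v$. Integrating in time therefore shows that $v$ is a viscosity solution, and Theorem 4 applies. ∎

We will use an elementary fact. For continuous functions $y,g$ on $[a,a']$, write $y'\preceq g$ if $\nu\le g(t)$ whenever $t\in(a,a']$ and $y(s)\le y(t)+\nu(s-t)$ for all $s\le t$ near $t$. Then
$$y'\preceq g\quad\Longrightarrow\quad y(a')-y(a)\le\int_a^{a'}g. \tag{2.4}$$
Otherwise, for some $\eta>0$, the function $y(t)-\int_a^tg-\eta t$ attains its maximum at some $t>a$. The slope $\nu=g(t)+\eta/2$ then gives a contradiction.

Finally, fix a smooth nondecreasing $\chi:\mathbb R\to[0,1]$ that vanishes exactly on $(-\infty,\frac12]$, equals $1$ on $[1,\infty)$, and is convex on $(-\infty,\frac34]$.

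## 3. Diffusive scales

Fix a constant $b_0\ge0$. In this section a *supersolution* is a bounded continuous function $v$, nonnegative on all of $\mathbb R^d$, which satisfies
$$\partial_tv\ge\mathcal M^-v-b_0|\nabla v|$$
in the indicated region. A scale $\rho$ is *$A$-admissible*, for $A\ge1$, if
$$K(\rho)\ge h(\rho)/A\quad\text{and}\quad b_0\le A\rho h(\rho).$$

In Lemmas 5 and 6, constants may also depend on $A$. In their proofs we take $x_0=0$ and $\rho=h(\rho)=1$. This is achieved by translating and then replacing $j$ by $\rho^dj(\rho\,\cdot)/h(\rho)$ and $v$ by $v(t/h(\rho),\rho x)$.

**Lemma 5 (spreading of positivity).** Let $\rho$ be $A$-admissible, $\rho/A\le\ell_0\le\ell_1\le A\rho$, and $1/A\le(t_1-t_0)h(\rho)\le A$. Let $v$ be a supersolution in $(t_0,t_1]\times B_{\ell_1}(x_0)$ with $v(t_0,\cdot)\ge1$ on $B_{\ell_0}(x_0)$. Then $v(t_1,\cdot)\ge c$ on $B_{\ell_1/2}(x_0)$.

*Proof.* Let $\ell(t)$ be affine with $\ell(t_i)=\ell_i$. Put $\phi=\ell(t)^2-|x|^2$ and $g=\phi_+^2$. For $a>0$ we have $(a+s)_+^2\ge a^2+2as+s_+^2$. So, where $\phi>0$,
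$$\Delta_zg\ge-4\phi|z|^2+(2|x\cdot z|-|z|^2)_+^2 .$$
We use this for $|z|<1$, and $\Delta_zg\ge-2A^2\phi$ for $|z|\ge1$.

If $|x|\ge1/(2A)$, $|z|<1/(4A)$ and $|x\cdot z|\ge|x||z|/2$, the square above is at least $|z|^2/(4A)^2$. Also $K(1/(4A))\ge c$ by (2.1). Therefore, where $\phi>0$,
$$\mathcal M^-g-b_0|\nabla g|-\partial_tg\ \ge\ c\,\mathbf 1_{\{|x|\ge1/(2A)\}}-C\phi\ >\ -\Gamma\phi^2$$
for a large constant $\Gamma$. For the last step, note that $\phi\ge3/(4A^2)$ when $|x|<1/(2A)$.

Thus $\varphi=A^{-4}e^{-\Gamma(t-t_0)}g$ is a strict subsolution where it is positive, and $\varphi\le v$ at time $t_0$. A negative minimum of $v-\varphi$ would occur at a point with $t>t_0$ and $\varphi>0$. There $\mathcal M^-v\ge\mathcal M^-\varphi$, contradicting the supersolution property. Hence $v\ge\varphi$. ∎

**Lemma 6 (measure estimates).** Given $A$, there are $\sigma,\delta\in(0,\frac14]$ and $C_1$ with the following property. Let $\rho$ be $A$-admissible. Let $Q=(t_1-\tau,t_1]\times\mathcal C$, where $\mathcal C$ is a cube of side $\rho$ and centre $x_0$, and $\sigma/2\le\tau h(\rho)\le\sigma$. If $v$ is a supersolution in $Q$ and $v(t_1,x_1)\le1$ for some $x_1\in B_{\rho/8}(x_0)$, then
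$$\text{(a)}\quad|\{v\le C_1\}\cap Q|\ge\delta|Q|,\qquad\qquad\text{(b)}\quad j(\sqrt d\,\rho)\iint_Qv\le C_1 .$$

*Proof.* Put $P=256$. For $x\in B_{1/16}(x_1)$ define
$$q(t,x)=\min_y\{v(t,y)+P|y-x|^2\}.$$
Then $q$ is continuous, $q\ge0$, and $q(t_1,x)\le2$. If $q(t,x)<4$, a minimizer $y$ satisfies $|y-x|<1/8$, so $|y|<5/16$. Set
$$w(z)=v(t,y+z)+P|y+z-x|^2-q(t,x)\ \ge0 .$$
We have $\Delta_zv(t,y)=w(z)+w(-z)-2P|z|^2$, and also $\Delta_zv(t,y)\ge-8$.

Suppose $q(s,x)\ge q(t,x)+\nu(s-t)$ for $s\le t$ near $t$. Then the function $(s,\xi)\mapsto q(t,x)+\nu(s-t)-P|\xi-x|^2$ touches $v$ from below at $(t,y)$. Hence, for a constant $C_0\ge4$,
$$\nu+C_0\ge\frac2\Lambda\int_{B_{\sqrt d}}w(z)j(|z|)\,dz\ \ge0 . \tag{3.1}$$
By (2.4), $q+C_0t$ is nondecreasing on time intervals where $q<4$. Take $\sigma=1/C_0$. Going backwards from $t_1$, continuity shows that $q\le3$ on the whole time interval.

Consequently, for each $x$, the quantity $G=\partial_tq+C_0\ge0$ exists for almost every $t$, and $\int G\,dt\le3$. Wherever $G$ exists, (3.1) applies to every $\nu>\partial_tq$, and so
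$$\int_{B_{\sqrt d}}w(z)j(|z|)\,dz\le\Lambda G/2 . \tag{3.2}$$

*Proof of (b).* Fix $x$. Since $\mathcal C\subset B_{\sqrt d}(y)$ and $v(t,y+z)\le w(z)+3$, (3.2) gives
$$j(\sqrt d)\int_{\mathcal C}v(t,\cdot)\le\Lambda G/2+3j(\sqrt d).$$
Integrate in time, and use $j(\sqrt d)\le j(1)\le C$.

*Proof of (a).* Let $S$ be the set of $(t,x)$ where $G$ exists and $G\le6/\tau$. Then $|S|\ge\frac\tau2|B_{1/16}|$. On $S$, (3.2) and $K(1)\ge1/A$ give
$$\int_{B_1}\big(w(z)-C|z|^2\big)j(|z|)\,dz\le0 .$$
The superlevel sets of $j(|z|)$ are balls. By the layer-cake formula, there is therefore $s\in(0,1]$ with
$$\int_{B_s}w\le Cs^{d+2}. \tag{3.3}$$

Fix $t$. For each $x$ in the section $S_t$, choose such $y(x)$ and $s(x)$. Vitali's lemma gives points $x_i\in S_t$, with associated $y_i,s_i,w_i$, such that the balls $B_{s_i/10}(y_i)\subset\mathcal C$ are disjoint and the balls $B_{s_i/2}(y_i)$ cover all the points $y(x)$.

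Suppose $y=y(x)\in B_{s_i/2}(y_i)$, and let $w$ be associated with $x$. The function $\xi\mapsto w_i(\xi-y_i)-w(\xi-y)$ is affine, has gradient $2P(x-x_i)$, and is nonnegative at $y$. Thus
$$w_i(\xi-y_i)\ge2P\big((x-x_i)\cdot(\xi-y)\big)_+ .$$
Integrating over $B_{s_i/2}(y)\subset B_{s_i}(y_i)$ and using (3.3), we get $|x-x_i|\le Cs_i$. Hence $|S_t|\le C\sum_i s_i^d$.

By (3.3) and Chebyshev's inequality, $v(t,\cdot)\le C_1$ on at least half of each ball $B_{s_i/10}(y_i)$, if $C_1$ is large. So $|\{v(t,\cdot)\le C_1\}\cap\mathcal C|\ge c|S_t|$. Integrating in $t$ proves (a). ∎

The next proposition assumes nothing about $j$ at scales below $\rho$. The covering argument stops at the first scale where $L=h/4$, and there Lemma 6(b) takes over.

**Proposition 7.** Suppose $L(\rho)<h(\rho)/4$ and $b_0\le4\rho h(\rho)$, and put $T=1/h(\rho)$. Let $u\in C_b([-T,0]\times\mathbb R^d)$ take values in an interval of length $\omega$. Suppose $u$ satisfies (2.3) in $(-T,0]\times B_\rho$, with $b_0$ in place of $m(|x|)$. Then
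$$\operatorname*{osc}_{[-T/2,0]\times B_{\rho/8}}u\le(1-c_0)\omega+FT,\qquad c_0=c_0(d,\Lambda)\in(0,1).$$

*Proof.* **Step 1: the stopping scale.** Let $\varepsilon$ be the largest $s<\rho$ with $L(s)\ge h(s)/4$, or $\varepsilon=0$ if there is none. If $\varepsilon>0$, then $4L-h$ vanishes at $\varepsilon$ and is negative just to its right. Its right derivative at $\varepsilon$ is
$$-4|\mathbb S^{d-1}|\varepsilon^{d-1}j(\varepsilon+)+2K(\varepsilon)/\varepsilon\le0 .$$
Since $K(\varepsilon)=\frac34h(\varepsilon)$, it follows that
$$\varepsilon^dj(\varepsilon)\ge c\,h(\varepsilon). \tag{3.4}$$

**Step 2: a grid.** Let $g_*=\sup\{g\in\mathbb N_0:2^{-g}\rho\ge\varepsilon\}$, possibly infinite, and let $\rho_g=2^{-g}\rho/(8\sqrt d)$. By (2.1) and (2.2), all $\rho_g$ with $g\le g_*$ are $A$-admissible for some $A=A(d)$. Take $\sigma,\delta$ from Lemma 6 for this $A$.

Let $\tau_g$ be the integer power of $2$ with $\sigma/2<\tau_gh(\rho_g)\le\sigma$. Then $\tau_{g-1}/\tau_g\in\{1,2,4\}$. By (2.2), $\tau_g\le C2^{-g}\tau_0$ for $g\le g_*$. Put
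$$Q^0=(-T,-T+\tau_0]\times(-\rho_0/2,\rho_0/2]^d .$$
For $g\le g_*$, partition $Q^0$ into cylinders of duration $\tau_g$ and side $\rho_g$, called generation $g$. These partitions are nested.

Choose $M>1$ large and $\eta\in(0,1)$ small so that
$$\frac{M-1}{M+1}\cdot\frac{e-\eta}{1-\delta}-\eta\ge e+\frac\delta4\qquad\text{for all }e\in[\tfrac12,1]. \tag{3.5}$$
Then choose $g_0=g_0(d,\Lambda)\ge0$ such that $M\tau_{g-1}\le\eta\tau_0$ whenever $g_0<g\le g_*$.

**Step 3: growth of level sets.** Let $v$ be a supersolution in $(-T,0]\times B_\rho$, and write $Z_\lambda=\{v>\lambda\}\cap Q^0$ for $\lambda>0$. We claim that there is $c_*\in(0,1)$ such that, if $|Z_\lambda|\ge|Q^0|/2$, then
$$v\ge c_*\lambda\ \text{ on }[-T/2,0]\times B_{\rho/8},\qquad\text{or}\qquad|Z_{c_*\lambda}|\ge|Z_\lambda|+\tfrac\delta4|Q^0|. \tag{3.6}$$

Call a grid cylinder $Q$ *full* if $|Z_\lambda\cap Q|>(1-\delta)|Q|$, or if it has generation $g_*<\infty$ and $|Z_\lambda\cap Q|>\eta|Q|$. If $Q$ is full, with generation $g$, final time $t_Q$ and spatial centre $x_Q$, then
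$$v(t_Q,\cdot)\ge c\lambda\quad\text{on }B_{\rho_g/8}(x_Q). \tag{3.7}$$
In the first case this follows from Lemma 6(a). In the second it follows from Lemma 6(b), because (3.4) gives $j(\sqrt d\rho_{g_*})|Q|\ge j(\varepsilon)|Q|\ge c$.

If some full cylinder has generation at most $g_0$, then (3.7) and Lemma 5, at scale $\rho$ with $\ell_1=\rho/2$, give the first alternative in (3.6).

Otherwise, let $\mathcal P$ be the union of the parents of the maximal full cylinders. These parents are not full, and $\mathcal P$ is a disjoint union of some of them. The full cylinders cover $Z_\lambda$ up to measure $\eta|Q^0|$. (If $g_*=\infty$ they cover all of it, by continuity of $v$.) Hence
$$|Z_\lambda|-\eta|Q^0|\le|Z_\lambda\cap\mathcal P|\le(1-\delta)|\mathcal P|. \tag{3.8}$$

For each such parent $(a-l,a]\times\mathcal C$, form the set $(a+l,a+Ml)\times\mathcal C$. Let $\mathcal P^*$ be the union of these sets. By the choice of $g_0$, we have $|\mathcal P^*\setminus Q^0|\le\eta|Q^0|$. By (3.7) and Lemma 5, at scale $\rho_g$ with $\ell_1=4\sqrt d\rho_g$, we have $v>c_*\lambda$ on $\mathcal P^*$ if $c_*$ is small.

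For fixed $x$, let $(t',t'')$ be a component of the time section of $\mathcal P^*$. Each parent interval contributing to this component lies in $\big(t'-\frac{2(t''-t')}{M-1},\,t''\big)$. Thus $|\mathcal P^*|\ge\frac{M-1}{M+1}|\mathcal P|$. Together with (3.5) and (3.8), this gives the second alternative in (3.6).

**Step 4: conclusion.** We may assume $\omega=1$ and $0\le u\le1$. One of the two supersolutions $2(u+F(t+T))$ and $2(1-u+F(t+T))$ is at least $1$ on half of $Q^0$. Apply (3.6) to it repeatedly, starting from $\lambda=1/2$. The second alternative can occur at most $2/\delta$ times. So this supersolution is at least some $2c_0>0$ on $[-T/2,0]\times B_{\rho/8}$, which proves the proposition. ∎

## 4. Proof of Theorem 4

Let $u$ be as in Theorem 4. We first estimate the spatial oscillations
$$W_n=\sup_{-T_n\le t\le0}\ \operatorname*{osc}_{B_{r_n}}u(t,\cdot),\qquad n\ge0 .$$
Let $\beta\in(0,1]$ be a constant to be fixed. For $p\ge0$, consider the condition
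$$\operatorname*{osc}_{B_{r_{p-i}}}u(t,\cdot)\le e^{\beta i}\quad(i\ge0,\ -T_p\le t\le0),\qquad F\le\beta h(r_p). \tag{$H_p$}$$

Under $(H_p)$, put $E(\xi)=e^{\beta i}-1$, where $i\ge0$ is the least integer with $|\xi|\le r_{p-i}$. Then
$$|u(t,\xi)-u(t,x)|\le1+E(\xi)\qquad(|x|\le r_p,\ \xi\in\mathbb R^d,\ -T_p\le t\le 0). \tag{4.1}$$
Since $e^{\beta i}-1\le\beta e^i$ and $e<4$, for $|x|\le r_p/2$ we have
$$\int E(\xi)j(|\xi-x|)\,d\xi\le\sum_{i\ge1}\beta e^i\,h(r_{p-i+1}/2)\le C\beta h(r_p). \tag{4.2}$$

### 4.1. Short time intervals

**Lemma 8.** There are $c_1,c_2\in(0,\frac1{34}]$ with the following property. Assume $(H_p)$. Let $0<r<\rho/2\le r_p/2$, and let $[t_0,t_1]\subset[-T_p,0]$ have length
$$0<\tau\le\frac12\int_r^{\rho/2}\frac{ds}{m(s)} .$$

(a) We have $\operatorname{osc}_{[t_0,t_1]\times B_{r/2}}u\le1+C\tau h(r)$.

(b) If also $L(\rho)\ge h(\rho)/4$, $\tau h(r)\le c_2$ and $\beta\le c_2$, then
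$$\operatorname*{osc}_{B_{r/2}}u(t_1,\cdot)\le1-c_1\tau h(r_p).$$

*Proof.* Define $\ell(t)\in[r,\rho/2]$ by $\int_r^{\ell(t)}ds/m(s)=2(t_1-t)$, and put $\psi(t,x)=\chi(|x|/\ell(t))$. Since $\dot\ell=-2m(\ell)$,
$$\partial_t\psi\ge m(|x|)|\nabla\psi|,\qquad\mathcal M^+\psi\le Ch(r). \tag{4.3}$$
Also $\psi=0$ on $B_{r/2}$. For a constant $S>0$, define
$$U_\pm=\pm u-S\psi,\qquad y_\pm(t)=\max_{\overline B_{r_p}}U_\pm(t,\cdot),\qquad a_\pm=y_\pm-U_\pm+E .$$
Let $\mu$ be the finite measure $2\Lambda^{-1}j(|\xi|+\rho/2)\,d\xi$.

Fix a sign, and suppose that on some closed time interval
$$a_\pm\ge0\text{ on }\mathbb R^d,\quad\text{and the maximum defining $y_\pm(t)$ is attained in }B_{\ell(t)}. \tag{4.4}$$
We claim that on this interval
$$y_\pm'\preceq-\int a_\pm\,d\mu+C\beta h(r_p)+CSh(r). \tag{4.5}$$

Indeed, suppose $y_\pm(s)\le y_\pm(t)+\nu(s-t)$ for $s\le t$ near $t$, and let $x\in B_{\ell(t)}$ be a maximum point. Then $S\psi(s,\xi)+y_\pm(t)+\nu(s-t)$ touches $\pm u$ from above at $(t,x)$. By (2.3) and (4.3),
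$$\nu\le\mathcal M^+U_\pm(t,x)+CSh(r)+F .$$
At this point,
$$\Delta_zU_\pm=-a_\pm(x+z)-a_\pm(x-z)+E(x+z)+E(x-z).$$
Now (4.5) follows from $a_\pm\ge0$, (4.2), and $j(|\xi-x|)\ge j(|\xi|+\rho/2)$. Its right side is continuous in $t$, so (2.4) applies.

*(a)* Take $S=2$. We have $y_\pm(t)\ge\pm u(t,0)$. By (4.1), $\psi\le1/2$ at any maximum point. For $|\xi|>r_p$ we have $U_\pm(t,\xi)\le\pm u(t,0)+E(\xi)-1$. Thus (4.4) holds on $[t_0,t_1]$, and (4.5) gives $y_\pm(t)\le y_\pm(t_0)+C\tau h(r)$. Since $y_+(t_0)+y_-(t_0)\le1$, part (a) follows.

*(b)* Take $c_1=2^{-d-5}/\Lambda$ and $S=c_1\tau h(r_p)\le1/2$. Put $D=y_++y_-$, so that $D\le1$. It suffices to prove $D(t_1)\le1-S$.

Suppose $D(t)>1-S$, and let $x_\pm$ be maximum points. Then $\psi(t,x_+)+\psi(t,x_-)<1$, so $x_\pm\in B_{\ell(t)}$. For $|\xi|>r_p$, (4.1) gives
$$U_\pm(t,\xi)+y_\mp(t)\le1+E(\xi)-S<D(t)+E(\xi).$$
So (4.4) holds at time $t$ for both signs. Moreover $a_++a_-\ge D\ge1/2$. In polar coordinates,
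$$\mu(\mathbb R^d)\ge2\Lambda^{-1}2^{1-d}L(\rho)\ge4c_1h(r_p).$$
The error terms in (4.5) are at most $Cc_2h(r_p)$. Choose $c_2$ small, integrate the two inequalities (4.5), and add them. We obtain
$$D(t)-D(s)\le-c_1h(r_p)(t-s)$$
on every interval $[s,t]$ where $D>1-S$.

If $D(t_1)>1-S$, this inequality and continuity show that $D>1-S$ on all of $[t_0,t_1]$. Then $D(t_0)\ge D(t_1)+S>1$, a contradiction. ∎

### 4.2. One step of the iteration

**Lemma 9.** There are $k\in\mathbb N$ and $c_3\in(0,1)$ such that, if $(H_n)$ holds with $\beta\le c_2$ and $\theta_{n+7}<2\theta_n$, then
$$W_{n+k}\le1-c_3\theta_n .$$

*Proof.* Let $k=l+3$, where $l\ge8$ is fixed in Case 2.

**Case 1: $L(\rho)\ge h(\rho)/4$ for some $\rho\in[r_{n+l},r_n]$.** Take the largest such $\rho$, and let $r=r_{n+l+2}\le\rho/4$. By (2.1) and (2.2),
$$\int_{\rho/2}^{r_n}\frac hm\le\frac{4\rho h(\rho)}{m(\rho/2)}\le16\int_{\rho/4}^{\rho/2}\frac hm .$$
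Therefore
$$\theta_n\le\int_r^{r_n}\frac hm\le17h(r)\int_r^{\rho/2}\frac{ds}{m(s)} .$$
Lemma 8(b) applies with $p=n$, $\tau=c_2\theta_n/h(r)$ and any $t_1\in[-T_{n+1},0]$. Since $r_{n+k}\le r/2$, it gives
$$W_{n+k}\le1-c_1c_24^{-l-2}\theta_n .$$

**Case 2: $L<h/4$ on $[r_{n+l},r_n]$.** Put $b_0=m(r_{n+1})$ and $X=r_{n+1}h(r_{n+1})/b_0$. By (2.2), we have $r_{i+1}h(r_{i+1})\ge4^{1/3}r_ih(r_i)$ for $n\le i<n+l$. Using this and (2.2) again,
$$\theta_n\le\int_{r_{n+1}}^{r_n}\frac hm\le2X,\qquad\int_{r_{n+8}}^{r_{n+7}}\frac hm\ge\frac{r_{n+7}h(r_{n+7})}{2b_0}\ge8X .$$
Thus $\theta_{n+7}\ge\min\{1,4\theta_n\}$. The hypothesis forces $\theta_n>1/2$, so $X>1/4$. Hence
$$b_0\le4sh(s)\qquad\text{for }s\in[r_{n+l},r_{n+1}]. \tag{4.6}$$

Apply Lemma 8(a) on $[-T_{n+l},0]$, with $p=n$, $\rho=r_{n+1}$ and $r=r_{n+1}/4$. This is allowed because $r_{n+1}/(8b_0)\ge T_{n+1}/32\ge T_{n+l}$. It shows that on $[-T_{n+l},0]\times B_{r_{n+1}/8}$ the values of $u$ lie in a closed interval $J$ of length $1+C4^{-l}$.

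Let $\bar u$ be the nearest-point projection of $u$ onto $J$. For $t\in[-T_{n+l},0]$, we have $\bar u=u$ on $B_{r_{n+1}/8}$, and $|\bar u-u|\le1+E$ everywhere by (4.1). For $x\in B_{r_{n+l}}\subset B_{r_{n+1}/16}$, (4.2) gives
$$|\mathcal M^\pm\bar u-\mathcal M^\pm u|\le2\Lambda\big(L(r_{n+1}/16)+Ch(r_n)\big)\le Ch(r_n)$$
at touching points. So $\bar u$ satisfies (2.3) in $(-T_{n+l},0]\times B_{r_{n+l}}$, with $b_0$ in place of $m(|x|)$ and $Ch(r_n)$ in place of $F$.

By (4.6), Proposition 7 applies at the scale $r_{n+l}$. It gives
$$W_{n+k}\le(1-c_0)(1+C4^{-l})+C4^{-l}.$$
The constants here do not depend on $l$. Fix $l$ so that the right side is at most $1-c_0/2$. Since $\theta_n\le1$, the lemma follows. ∎

### 4.3. Iteration

Fix $\beta=\min\{c_2,c_3\}$. After dividing $u$ by $2\|u\|_\infty+T_0F/\beta$, we may assume that $\operatorname{osc}u\le1$ and $F\le\beta h(R)$. Write $\Theta_N=\sum_{0\le n<N}\theta_n$.

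Call $n\ge0$ *good* if $\theta_{n+7}<2\theta_n$. Fix $N\ge0$. The indices $n<N$ that are not good contribute at most
$$\tfrac12\sum_{0\le n<N}\theta_{n+7}\le\tfrac12(\Theta_N+7)$$
to $\Theta_N$. Hence there is a residue class modulo $k$ whose set $\mathcal G$ of good indices satisfies
$$\sum_{n\in\mathcal G,\ n<N}\theta_n\ge\frac{\Theta_N-7}{2k}. \tag{4.7}$$

For $p\in\mathbb Z$ define
$$\omega_p=\exp\Big(-\beta\sum_{n\in\mathcal G,\ n+k\le p}\theta_n\Big).$$
Then $\omega_{p-i}\le e^{\beta i}\omega_p$ for $i\ge0$. For $p\ge0$ we also have $F\le\beta4^{-p}h(r_p)\le\beta\omega_ph(r_p)$.

We prove $W_p\le\omega_p$ by induction on $p$. It holds for $p=0$. If $p-k\notin\mathcal G$, then $W_p\le W_{p-1}\le\omega_{p-1}=\omega_p$. If $n=p-k\in\mathcal G$, then $u/\omega_n$ satisfies $(H_n)$ by the induction hypothesis, and Lemma 9 gives
$$W_p\le(1-c_3\theta_n)\omega_n\le e^{-\beta\theta_n}\omega_n=\omega_p .$$

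The sum defining $\omega_N$ omits at most one term of the sum in (4.7). Since $N$ was arbitrary, there is $C_*\ge1$ such that
$$W_N\le\widetilde\omega_N:=C_*e^{-\beta\Theta_N/(2k)}\qquad\text{for all }N\ge0 .$$
In particular, $u/\widetilde\omega_p$ satisfies $(H_p)$ for every $p\ge0$.

It remains to control the oscillation in time. If $\Theta_N<3$, the required bound on $[-T_N,0]\times B_{r_N}$ is trivial. Otherwise let $p$ be the largest index with $\Theta_N-\Theta_p\ge3$. Then $0\le p\le N-3$ and $\Theta_N-\Theta_p<4$. Also
$$\int_{r_{N-1}}^{r_p/2}\frac{ds}{m(s)}\ge T_{N-1}(\Theta_{N-1}-\Theta_{p+1})\ge4T_N .$$
Apply Lemma 8(a) to $u/\widetilde\omega_p$ on $[-T_N,0]$, with $r=r_{N-1}$ and $\rho=r_p$. This gives
$$\operatorname*{osc}_{[-T_N,0]\times B_{r_N}}u\le C\widetilde\omega_p\le Ce^{-\beta\Theta_N/(2k)} .$$
Since $\Theta(r)=\Theta_N$ for $r\in(r_{N+1},r_N]$, Theorem 4 follows. ∎

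## 5. Proof of Theorem 2

Here constants depend only on $d$. Write $\mathcal Lu=\int\Delta_zu\,j(|z|)\,dz$ and $\bar x=(-x_1,x_2,\dots,x_d)$. We treat $d\ge2$ first. Replacing $m$ by $\min\{m,m(R)\}$, we may assume that $m$ is bounded.

**Step 1: the drift.** Let $g(s)=\int m(\lambda s)\zeta(\lambda)\,d\lambda$, where $\zeta$ is a fixed smooth probability density supported in $(\frac12,1)$. On $(0,\infty)$ the function $g$ is smooth, concave and nondecreasing, and
$$m/2\le g\le m,\qquad0\le sg'(s)\le g(s),\qquad|g^{(i)}(s)|\le C_i\,m(s)s^{-i}.$$
For $x_1>0$ put
$$H(x_1,x_2)=x_2\,g(x_1)\,\chi\Big(\frac{2x_1}r\Big)\Big(1-\chi\Big(\frac{|x_2|}{2x_1}\Big)\Big),$$
and extend $H$ to be odd in $x_1$. Define $b=c_4(\partial_2H,-\partial_1H,0,\dots,0)$. This field is divergence-free, is bounded together with all its derivatives, and satisfies $b(\bar x)=\overline{b(x)}$.

With $x'=(x_1,x_2)$, we have
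$$|b(x)|\le Cc_4\,m(|x'|),\qquad|\nabla b(x)|\le Cc_4\,m(|x'|)/|x'| .$$
Use the first bound when $|x'-y'|\ge|x'|/2$, and the second otherwise. Since $m(s)/s$ is nonincreasing, we get $|b(x)-b(y)|\le Cc_4\,m(|x-y|)$. Fix $c_4>0$ so that (1.2) holds. Note that
$$(b_1,b_2)=c_4\big(g(x_1),\,-x_2g'(x_1)\big)\quad\text{if }x_1\ge r/2\text{ and }|x_2|\le x_1 . \tag{5.1}$$

**Step 2: an odd profile.** For $\ell>0$ set
$$\Psi_\ell(x)=\chi\Big(\frac{x_1+x_2}\ell\Big)\chi\Big(\frac{x_1-x_2}\ell\Big),\qquad\Xi_\ell(x)=\Psi_\ell(x)-\Psi_\ell(\bar x).$$
We claim that
$$\mathcal L\Xi_\ell\ge-C_2h(\ell)\,\Xi_\ell\qquad\text{on }\{x_1>0\}. \tag{5.2}$$

First, for all real $s$ and $a$,
$$\tfrac12\big(\chi(s+a)+\chi(s-a)\big)\ge(1-Ca^2)_+\,\chi(s).$$
For $|a|\ge1/8$ this is trivial when $C\ge64$. For $|a|<1/8$ it follows from convexity if $s\le5/8$, and from Taylor's formula and $\chi(s)\ge\chi(5/8)>0$ otherwise.

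Now average over the four orthogonal maps that change the signs of $z_1+z_2$ and $z_1-z_2$ independently. For every radial kernel $0\le j_1\le j$, we obtain
$$\int\Delta_z\Psi_\ell(x)\,j_1(|z|)\,dz\ge-Ch(\ell)\Psi_\ell(x). \tag{5.3}$$

Let $j_2=\min\{j,j(\ell/2)\}$. By (2.1), $\int j_2(|z|)\,dz\le Ch(\ell)$. If $x_1>0$ and $y\in\operatorname{supp}\Psi_\ell$, then $|x-\bar y|\ge\max\{|x-y|,\ell/2\}$, so $j(|x-\bar y|)\le j_2(|x-y|)$. Therefore
$$\begin{aligned}\mathcal L\Xi_\ell(x)&=\mathcal L\Psi_\ell(x)-2\int\Psi_\ell(y)j(|x-\bar y|)\,dy\\&\ge\int\Delta_z\Psi_\ell(x)\,(j-j_2)(|z|)\,dz-2\Psi_\ell(x)\int j_2(|z|)\,dz .\end{aligned}$$
Since $\Xi_\ell=\Psi_\ell$ on $\{x_1>0\}$, (5.3) proves (5.2).

**Step 3: a subsolution.** Define $\ell:[0,T]\to[r,R]$ backwards from $\ell(T)=r$. Let $\dot\ell=-c_4m(\ell)/6$ as long as $\ell<R$, and let $\ell=R$ at any earlier times. Then
$$\int_0^Th(\ell(t))\,dt\le1+\frac6{c_4}\int_r^R\frac hm . \tag{5.4}$$

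We check that $\partial_t\Psi_{\ell(t)}\le b\cdot\nabla\Psi_{\ell(t)}$, using left derivatives in time. The terms in which the first factor of $\Psi_\ell$ is differentiated vanish unless
$$\ell/2\le x_1+x_2\le\ell\quad\text{and}\quad x_1-x_2\ge\ell/2 .$$
In that region $x_1\ge\ell/2$, $|x_2|\le x_1$ and $x_2\le x_1/3$. By (5.1),
$$b_1+b_2\ge\tfrac23c_4\,g(x_1)\ge\tfrac16c_4\,m(\ell)\ge|\dot\ell|\,\frac{x_1+x_2}\ell .$$
This is the required inequality for these terms. The second factor is treated symmetrically.

Combining this with (5.2), the function
$$\varphi(t,x)=\exp\Big(-C_2\int_0^th(\ell(s))\,ds\Big)\,\Xi_{\ell(t)}(x)$$
satisfies $\partial_t\varphi\le\mathcal L\varphi+b\cdot\nabla\varphi$ on $\{x_1>0\}$.

**Step 4: comparison.** Let $Y$ be the Lévy process with generator $\mathcal L$. Let $X^x$ solve $dX=b(X)\,dt+dY$ with $X_0=x$, and set $u(t,x)=\mathbb E\,\varphi(0,X^x_t)$.

The spatial derivatives of $X_t^x$ are bounded on $[0,T]$ by deterministic constants, because $b\in C_b^\infty$. So $u$ is smooth in $x$. By Itô's formula and the Markov property, it is a classical solution of $\partial_tu=\mathcal Lu+b\cdot\nabla u$. It is odd in $x_1$, and $|u|\le1$.

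We show that $u\ge\varphi$ on $\{x_1>0\}$. For $\eta>0$ put
$$w=u-\varphi+2\chi(|x|/N)+\eta t .$$
For large $N$ we have $\partial_tw>\mathcal Lw+b\cdot\nabla w$ on $\{x_1>0\}$, since $b$ is bounded and $h(N)\to0$. Also $w\ge0$ if $t=0$, if $x_1=0$, or if $|x|\ge N$. Finally, $w(t,y)+w(t,\bar y)\ge0$ for all $y$.

Suppose $w$ has a negative minimum over $[0,T]\times\{x_1\ge0\}$, attained at $(t,x)$. Then $t>0$, $x_1>0$, $\partial_tw\le0$ and $\nabla w=0$ there. For $y_1>0$, monotonicity of $j$ gives, at time $t$,
$$\begin{aligned}&\big(w(y)-w(x)\big)j(|x-y|)+\big(w(\bar y)-w(x)\big)j(|x-\bar y|)\\&\qquad\ge\big(w(y)+w(\bar y)-2w(x)\big)j(|x-\bar y|)\ge0 .\end{aligned}$$
Hence $\mathcal Lw(t,x)\ge0$, a contradiction. Letting $N\to\infty$ and then $\eta\to0$, we get $u\ge\varphi$ on $\{x_1>0\}$.

Since $u(T,0)=0$ and $\Xi_r(re_1)=1$, (5.4) yields
$$u(T,re_1)-u(T,0)\ge\exp\Big(-C_2-\frac{6C_2}{c_4}\int_r^R\frac hm\Big).$$

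For $d=1$, take $b(x)=c_4\operatorname{sgn}(x)\,g(|x|)\,\chi(2|x|/r)$ and $\Psi_\ell(x)=\chi(x/\ell)$. Then (5.3) follows directly from the inequality for $\chi$, and $b\ge c_4m(\ell)/4$ on $[\ell/2,\ell]$. The rest of the proof is unchanged. ∎
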